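\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gft}{\mathrm{GFT}}
\newcommand{\prof}{\mathrm{Profit}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{No-Regret Learning in Bilateral Trade via Random Markups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repeated bilateral trade, an intermediary quotes prices to a new seller and a new buyer in each of $T$ rounds and tries to match the gain from trade of the best fixed price. Bernasconi, Castiglioni, Celli and Fusco (STOC 2024) proved that, if only the total profit must be nonnegative, regret $\tilde O(T^{3/4})$ is achievable against an oblivious adversary with one-bit feedback, and regret $\tilde O(\sqrt T)$ with full feedback.

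We give a short, self-contained proof of both bounds. A random markup with density proportional to $1/x$ both raises money and estimates the gain from trade. One multiplicative-weights learner is then enough, with no profit-maximization phase, no second grid, no blocks and no concentration inequalities. The bounds improve to $25(T\ln T)^{3/4}$ and $6\sqrt{T\ln T}$. We also give a short proof of the known $\Omega(T^{3/4})$ and $\Omega(\sqrt T)$ lower bounds, from a single family of instances.
\end{abstract}

\section{Introduction}

A seller holds an item, a buyer would like to have it, and each knows privately what it is worth to them. An intermediary wants the item to change hands whenever the buyer values it more. Myerson and Satterthwaite \cite{MS83} showed that, in general, this is incompatible with truthful and voluntary participation unless somebody subsidizes the market.

Cesa-Bianchi et al.\ \cite{CCCFL24} posed an online form of the problem, in which the intermediary posts prices to a sequence of traders and is compared with the best fixed price. If no round may run a deficit, an adversary can force linear regret \cite{CCCFL24,AFF24}. Bernasconi, Castiglioni, Celli and Fusco \cite{BCCF24} required only that the total profit be nonnegative, a condition they named \emph{global budget balance}. Their main theorem gives regret $\tilde O(T^{3/4})$ when the learner sees only whether each trade took place. A companion theorem gives $\tilde O(\sqrt T)$ when it sees the valuations.

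Their one-bit proof runs two learners in succession. The first is a bandit algorithm that maximizes profit on an additive-multiplicative grid until enough money has been saved. It is analyzed with high probability, up to a stopping time. The second spends the money on another grid, and learns through a dedicated estimator and a decomposition of time into blocks. The later algorithms of \cite{CJLZ25,Jin26,LCM26,MST26} keep the first learner as a subroutine. This suggests a question.
\begin{center}
\emph{Does raising the budget have to be a learning problem of its own?}
\end{center}
We show that it does not. Any price that is good for the gain from trade becomes a good source of profit after a suitable random markup, and this holds in every single round.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
 & \textbf{Source of budget} & \textbf{Full feedback} & \textbf{One bit} & \textbf{Two-bit lower bound}\\
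\midrule
\cite{BCCF24} & second learner & $92\sqrt T\log^{3/2}T$ & $1282\,T^{3/4}\log^2T$ & $\Omega(T^{5/7})$\\
\cite{CJLZ25,LCM25} & -- & -- & -- & $\Omega(T^{3/4})$\\
\cite{LCM26} & second learner & -- & $\tilde O(T^{3/4})$ & --\\
This paper & random markup & $6\sqrt{T\ln T}$ & $25(T\ln T)^{3/4}$ & $\Omega(T^{3/4})$\\
\bottomrule
\end{tabular}
\caption{Regret against the best fixed price, for an oblivious adversary and under global budget balance.}
\label{tab:results}
\end{table}

\subsection{Overview of Our Results}

We reprove the guarantees of \cite{BCCF24} against the best fixed price, in the same model and with better bounds (Table~\ref{tab:results}).
\begin{itemize}
\item With one-bit feedback, we obtain regret $25(T\ln T)^{3/4}$ (Theorem~\ref{thm:onebit}). This implies the main theorem, \cite[Theorem~5.4]{BCCF24}. The whole proof consists of Sections~\ref{sec:alg} and~\ref{sec:onebit}, and it uses no outside result.
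\item With full feedback, the same analysis gives $6\sqrt{T\ln T}$ (Theorem~\ref{thm:full}). This implies \cite[Theorem~4.2]{BCCF24}.
\item We prove lower bounds of $\Omega(\sqrt T)$ with full feedback and $\Omega(T^{3/4})$ with two-bit feedback (Theorems~\ref{thm:fulllower} and~\ref{thm:twobit}). They imply \cite[Theorems~4.4 and~5.5]{BCCF24}. The rate $T^{3/4}$ is due to \cite{CJLZ25,LCM25}, and our contribution here is the proof.
\end{itemize}
We do not treat the second benchmark of \cite{BCCF24}, the best feasible distribution over prices.

\subsection{Challenges and Techniques}

\xhdr{Action space.} The gain from trade is discontinuous in the price, so rounding the best price to a grid can lose a constant per round. As in \cite{BCCF24}, we cut $[0,1]$ into cells of width $\delta$, and offer the right end of a cell to the seller and the left end to the buyer. This captures every trade made by a price in the cell, at a cost of at most $\delta$ per round.

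\xhdr{Paying for the subsidy.} When the budget is too low, we keep the cell that the learner chose and move one of its two prices by a random markup. The expected markup collected equals the value of the cell divided by $2\ln(1/\delta)$. So the value given up in these rounds is at most $2\ln(1/\delta)$ times the money raised, in expectation. The money raised in these rounds is at most $\delta T+1$, because they occur only when the budget is almost empty.

\xhdr{Partial feedback.} The markup collected is computable from one bit. Up to scale, it is an unbiased estimate of the value of the cell, so it can be fed directly to multiplicative weights.

\xhdr{Lower bounds.} Under global budget balance, the total gain from trade is at most the total of gain from trade \emph{plus} profit. For valuations spread uniformly along a diagonal band, a difference of squares shows that this sum is largest when the two prices are equal. This rules out all uses of subsidies at once.

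\subsection{Further Related Works}

\xhdr{Raising the budget.} The cells, the splitting of the surplus at a price, and the use of geometrically spaced spreads to compare profit with gain from trade come from \cite{BCCF24}. Gaucher et al.\ \cite{GBCCP24} collect budget with spreads at a random scale, in a contextual stochastic model. Random prices with density proportional to $1/x$ are classical in robust pricing \cite{BS08}. Lunghi, Castiglioni and Marchesi \cite{LCM26} switch to raising money whenever the budget is low, and look at the last such round in their analysis, as we do. They switch between a primal-dual method and the profit maximizer of \cite{BCCF24}.

\xhdr{Partial feedback.} Estimating the gain from trade by randomizing one of the two prices goes back to \cite{CCCFL24,AFF24}. Exploring with a small probability and learning only from those rounds is standard in partial monitoring \cite{CLS06}. For a richer feedback model, Jin \cite{Jin26} applies exponential weights to nearly the same cell value as ours, after the first phase of \cite{BCCF24}. What we believe to be new is the use of one identity, Lemma~\ref{lem:probe}, for both estimation and financing, which removes the second learner.

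\xhdr{Hard instances.} Our lower bound follows the scheme of Cesa-Bianchi et al.\ \cite{CCCFL23}, in which a perturbation that preserves the marginals is visible only from costly prices. To handle global budget balance, Chen et al.\ \cite{CJLZ25} relax it to a constraint on price differences, and Lunghi et al.\ \cite{LCM25} combine two copies of a gadget. Adding a multiple of the profit to the objective is the usual Lagrangian relaxation, used for algorithm design in \cite{LCM26}. We have not seen the band instance elsewhere.

\section{Repeated Bilateral Trade}

We use the model of \cite{BCCF24}, with a known horizon $T\ge2$.

\xhdr{The learning protocol.} An adversary fixes valuations $(s_t,b_t)\in[0,1]^2$ for $t=1,\dots,T$ in advance. In round $t$, the learner offers $p_t\in[0,1]$ to the seller and asks $q_t\in[0,1]$ of the buyer. A pair $(p,q)$ \emph{trades} if $s_t\le p$ and $q\le b_t$. Its gain from trade and its profit are
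\[
\gft_t(p,q)=(b_t-s_t)\ind{s_t\le p,\ q\le b_t},\qquad
\prof_t(p,q)=(q-p)\ind{s_t\le p,\ q\le b_t}.
\]
Both are nonnegative when $p\le q$.

\xhdr{Global budget balance.} The budget after round $t$ is $B_t=\sum_{u\le t}\prof_u(p_u,q_u)$, with $B_0=0$. An algorithm is globally budget balanced if $B_T\ge0$ almost surely on every sequence. Ours always satisfies $p_t-q_t\le B_{t-1}$, so its budget is never negative.

\xhdr{Feedback models.} After round $t$, the learner sees $(s_t,b_t)$ under \emph{full feedback}. It sees $\ind{s_t\le p_t}$ and $\ind{q_t\le b_t}$ under \emph{two-bit feedback}, and only their product under \emph{one-bit feedback}. In each case it can compute $B_t$.

\xhdr{Regret.} The regret $R_T(\cA)$ of an algorithm $\cA$ is the supremum, over all sequences of valuations, of
\[
\max_{0\le p\le q\le1}\ \sum_{t=1}^T\gft_t(p,q)-\E\sum_{t=1}^T\gft_t(p_t,q_t).
\]

\section{Price Discretization and One-Phase Algorithm}\label{sec:alg}

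We first assign a value to each cell of a grid. We then show how to turn that value into profit, and finally state and analyze the algorithm. Throughout this section the sequence of valuations is fixed.

\subsection{Cells for Gain from Trade}

Fix an integer $K\ge2$, and put $\delta=1/K$ and $L=\ln K$. For $i=1,\dots,K$, \emph{cell} $i$ is the interval $[\ell_i,r_i]=[(i-1)\delta,\,i\delta]$. Its \emph{value} in round $t$ is
\[
v_t(i)=(b_t-r_i)^+\,\ind{s_t\le r_i}+(\ell_i-s_t)^+\,\ind{b_t\ge\ell_i}\ \in[0,1],
\]
where $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:cell}
If $p\le q$ and $p\in[\ell_i,r_i]$, then $\gft_t(p,q)\le v_t(i)+\delta$. Moreover, $\gft_t(r_i,\ell_i)\ge v_t(i)-\delta$.
\end{lemma}
\begin{proof}
If $(r_i,\ell_i)$ does not trade, then neither does $(p,q)$, and $v_t(i)=0$. If it does trade, then $v_t(i)=(b_t-r_i)^++(\ell_i-s_t)^+$, and hence
\[
b_t-s_t-\delta=(b_t-r_i)+(\ell_i-s_t)\ \le\ v_t(i)\ \le\ (b_t-\ell_i)+(r_i-s_t)=b_t-s_t+\delta.
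\]
Both claims follow, since $\gft_t(r_i,\ell_i)=b_t-s_t$ and $\gft_t(p,q)\in\{0,b_t-s_t\}$.
\end{proof}

\subsection{Random Markups for Profit}

To \emph{probe} cell $i$ in round $t$, draw a markup $X$ with density $1/(Lx)$ on $[\delta,1]$, and choose by a fair coin one of the pairs
\[
(r_i,\ \ell_i+X)\qquad\text{and}\qquad(r_i-X,\ \ell_i).
\]
Post this pair, and set $Y_t=X$ if it trades and $Y_t=0$ otherwise. A pair outside $[0,1]^2$ cannot trade, so in that case post $(0,0)$ instead and set $Y_t=0$.

Since $X\ge\delta$, a probe always posts prices with $p_t\le q_t$. Its profit is at least $Y_t-\delta$, and $Y_t\in[0,1]$ is computable from one-bit feedback.

\begin{lemma}\label{lem:probe}
A probe of cell $i$ in round $t$ satisfies $\E[Y_t]=v_t(i)/(2L)$.
\end{lemma}
\begin{proof}
For $a\le1$ we have $\E[X\,\ind{X\le a}]=(a-\delta)^+/L$. The first pair trades exactly when $s_t\le r_i$ and $X\le b_t-\ell_i$. The second trades exactly when $b_t\ge\ell_i$ and $X\le r_i-s_t$. Taking $a=b_t-\ell_i$ and $a=r_i-s_t$ gives the two terms of $v_t(i)$, each divided by $L$ and chosen with probability $1/2$.
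\end{proof}

\subsection{Our One-Phase Algorithm: \textsc{Markup}}

Besides $K$, the algorithm takes an exploration rate $\gamma\in[0,1)$ and a learning rate $\eps\in(0,1]$. The feedback model affects only these parameters and the gain vector $g_t$ in Step~3.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm \textsc{Markup}.} Give every cell weight $1$. In round $t$, let $w_t$ be the distribution on cells proportional to the current weights.
\begin{enumerate}
\item With probability $\gamma$, \emph{explore}: draw $i_t$ uniformly and probe cell $i_t$.
\item Otherwise draw $i_t\sim w_t$. If $B_{t-1}\ge\delta$, post $(r_{i_t},\ell_{i_t})$ and set $Y_t=0$. If $B_{t-1}<\delta$, probe cell $i_t$.
\item Compute $g_t\in[0,1]^K$ from the feedback, and multiply the weight of each cell $i$ by $1+\eps g_t(i)$.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm posts $p_t>q_t$ only when $p_t-q_t=\delta\le B_{t-1}$, so it is globally budget balanced. Write $\cF_{t}$ for the history of the first $t$ rounds.

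\begin{proposition}\label{prop:main}
Suppose that, for some constant $M>0$, we have $\E[g_t\mid\cF_{t-1}]=v_t/M$ in every round and on every sequence. Then
\[
R_T(\textsc{Markup})\le\frac{ML}{\eps}+\Big(\frac\eps2+\gamma+2\delta\Big)T+2L(\delta T+1).
\]
\end{proposition}
\begin{proof}
\emph{The weights find a good cell.} This is the textbook multiplicative-weights argument \cite{AHK12}. The total weight starts at $K$, and round $t$ multiplies it by $1+\eps\langle w_t,g_t\rangle\le e^{\eps\langle w_t,g_t\rangle}$. At the end it is at least the weight of any one cell $i$. By concavity, $\ln(1+\eps g)\ge g\ln(1+\eps)\ge(\eps-\eps^2/2)g$ for $g\in[0,1]$. Therefore
\[
L+\eps\sum_t\langle w_t,g_t\rangle\ \ge\ \sum_t\ln\big(1+\eps g_t(i)\big)\ \ge\ \Big(\eps-\frac{\eps^2}2\Big)\sum_tg_t(i).
\]
Take expectations, noting that $w_t$ is determined by $\cF_{t-1}$, and multiply by $M/\eps$. Let $i$ be a cell containing the seller's price of the best fixed pair. Using $v_t(i)\le1$ and Lemma~\ref{lem:cell}, we get
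\begin{equation}\label{eq:learn}
\E\sum_t\langle w_t,v_t\rangle\ \ge\ \max_{p\le q}\sum_t\gft_t(p,q)-\delta T-\frac{\eps T}2-\frac{ML}\eps .
\end{equation}

\emph{The value of the chosen cell is earned as gain from trade or as markup.} Let $D_t=\ind{B_{t-1}<\delta}$ and $G_t=\gft_t(p_t,q_t)+2LD_tY_t$. A probe has nonnegative gain from trade, so $G_t\ge0$ in an exploration round. In any other round, the expectation of $G_t$ given $\cF_{t-1}$ and $i_t$ is at least $v_t(i_t)-\delta$. This is Lemma~\ref{lem:cell} if $D_t=0$, and Lemma~\ref{lem:probe} if $D_t=1$. Hence
\begin{equation}\label{eq:round}
\E[G_t\mid\cF_{t-1}]\ \ge\ (1-\gamma)\big(\langle w_t,v_t\rangle-\delta\big)\ \ge\ \langle w_t,v_t\rangle-\gamma-\delta .
\end{equation}

\emph{Little markup is collected on a low budget.} Every round has profit at least $Y_t-\delta$. Let $\tau$ be the last round with $D_\tau=1$, which exists because $B_0=0$. Then $\delta>B_{\tau-1}\ge\sum_{t<\tau}Y_t-(\tau-1)\delta$. Since $Y_\tau\le1$, on every run we have
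\begin{equation}\label{eq:money}
\sum_tD_tY_t\ \le\ \sum_{t\le\tau}Y_t\ \le\ \delta T+1 .
\end{equation}

Summing \eqref{eq:round} over $t$ and using \eqref{eq:money} gives
\[
\E\sum_t\gft_t(p_t,q_t)\ \ge\ \E\sum_t\langle w_t,v_t\rangle-(\gamma+\delta)T-2L(\delta T+1).
\]
Together with \eqref{eq:learn}, this is the claim.
\end{proof}

\section{Full Feedback}

When the valuations are revealed, the learner can compute $v_t$ and does not need to explore.

\subsection{\texorpdfstring{$O(\sqrt{T\log T})$}{O(sqrt(T log T))} Upper Bound with Full Feedback}

\begin{theorem}\label{thm:full}
Under full feedback, some globally budget balanced algorithm has regret at most $6\sqrt{T\ln T}$.
\end{theorem}
\begin{proof}
Run \textsc{Markup} with $g_t=v_t$, $K=T$, $\gamma=0$ and $\eps=\sqrt{(\ln T)/T}$. Proposition~\ref{prop:main} with $M=1$ bounds the regret by $\frac32\sqrt{T\ln T}+2+4\ln T$. This is at most $6\sqrt{T\ln T}$, because $T\ln T\ge1$ and $\ln T\le\sqrt{(T\ln T)/e}$.
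\end{proof}

\subsection{\texorpdfstring{$\Omega(\sqrt T)$}{Omega(sqrt T)} Lower Bound with Full Feedback}\label{sec:instances}

The instances built here serve for both lower bounds. To avoid fractions, we scale valuations and prices to $[0,12]$, which multiplies the regret by $12$.

\xhdr{The instances.} Let $\mu_0$ be uniform on the band $P=\{(s,b):0\le s\le7,\ 0\le b-s\le5\}$, where it has density $f=1/35$. Fix an integer $N\ge2$ and $\theta\in(0,1/2]$. Split $[5,6)$ into intervals $I_1,\dots,I_N$ of length $1/N$, and let $J=(8,9]$. Each rectangle $I_k\times J$ lies in $P$.

For an interval $A$, let $h_A$ be $+1$ on its left half, $-1$ on its right half, and $0$ elsewhere. The function $H_A(x)=\int_{-\infty}^xh_A$ vanishes outside $A$, and has its maximum $|A|/2$ at the midpoint of $A$. For $k=1,\dots,N$, let $\mu_k$ have density
\[
f\cdot\big(\ind{(s,b)\in P}-\theta\,h_{I_k}(s)\,h_J(b)\big).
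\]
This density is at least $f/2$ on $P$. The expected sum of gain from trade and profit under $\mu_k$ is
\[
\Lambda_k(p,q)=\E_{(s,b)\sim\mu_k}\big[(b-s+q-p)\,\ind{s\le p,\ q\le b}\big].
\]
Put $V=125f/3$ and $\Delta=\theta f/(8N)$.

\begin{lemma}\label{lem:band}
For all prices $(p,q)$ and all $k\ge1$,
\[
\Lambda_0(p,q)\le V-4f\,\ind{q>8}\qquad\text{and}\qquad\Lambda_k(p,q)\le V+\Delta\,\ind{p\in I_k}.
\]
Both are equalities when $p=q$ is the midpoint of $I_k$.
\end{lemma}
\begin{proof}
Lowering a price $p>7$ to $7$ loses no trade, increases $q-p$, and leaves the right-hand sides unchanged. So assume $p\le7$, and write $d=q-p$.

Given the gap $u=b-s$, a trade occurs exactly when $s\in[q-u,p]$, an interval of length $(u-d)^+$. Each such trade contributes $u+d$. Dropping the negative contributions,
\[
\Lambda_0(p,q)\le f\int_0^5(u+d)^+(u-d)^+\,du=f\int_0^5(u^2-d^2)^+\,du\le V,
\]
with equality throughout when $p=q\in[5,7]$. If $q>8$, then $d>1$, and so $\Lambda_0(p,q)\le f\int_1^5(u^2-1)\,du=112f/3\le V-4f$.

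For $k\ge1$ we have
\[
\Lambda_k(p,q)-\Lambda_0(p,q)=-\theta f\int_{s\le p}\int_{b\ge q}(b-s+d)\,h_{I_k}(s)\,h_J(b)\,db\,ds .
\]
If $q\le8$, the inner integral covers all of $J$. Since $\int h_J=0$ and $\int b\,h_J(b)\,db=-1/4$, the difference equals $\theta fH_{I_k}(p)/4$. This is zero outside $I_k$ and has its maximum $\Delta$ at the midpoint. If $q>8$, the integrand is supported on a set of area at most $1$. On that set $5\le s\le p\le7$ and $8<q\le b\le9$, so $|b-s+d|\le8$. The difference is then at most $8\theta f\le4f$, which gives $\Lambda_k(p,q)\le V$.
\end{proof}

\xhdr{From the instances to regret.} Fix a globally budget balanced algorithm with regret $R$. Let $\mathbb P^k$ be the law of its prices and feedback when the valuations are i.i.d.\ from $\mu_k$. Write $\E^k$ for expectation in this experiment, and put $\KL_k=\KL(\mathbb P^0\|\mathbb P^k)$. We use three standard facts \cite[Chapters~14--15]{LS20}.
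\begin{itemize}
\item Pinsker's inequality: the total variation distance between $\nu$ and $\nu'$ is at most $\sqrt{\KL(\nu\|\nu')/2}$.
\item The $\chi^2$ bound: in terms of densities, $\KL(\nu\|\nu')\le\int(\nu-\nu')^2/\nu'$.
\item The chain rule: $\KL_k=\E^0\sum_t\kappa_k(p_t,q_t)$, where $\kappa_k(p,q)$ is the divergence between the laws of the feedback to $(p,q)$ under $\mu_0$ and under $\mu_k$.
\end{itemize}

\begin{lemma}\label{lem:test}
We have $R\ge4f\,\E^0\big[\#\{t:q_t>8\}\big]$. Moreover, if $\frac1N\sum_{k=1}^N\KL_k\le\frac18$, then $R\ge\Delta T/4$.
\end{lemma}
\begin{proof}
The total profit is nonnegative, and the prices of round $t$ are independent of its valuations. Hence $\E^k\sum_t\gft_t(p_t,q_t)\le\E^k\sum_t\Lambda_k(p_t,q_t)$. A fixed price $m$ makes no profit, so its expected total gain from trade is $T\Lambda_k(m,m)$. Worst-case regret is at least average regret, so Lemma~\ref{lem:band} gives the first claim. For $k\ge1$, it also gives
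\[
R\ge\Delta\big(T-\E^k[n_k]\big),\qquad\text{where } n_k=\#\{t:p_t\in I_k\}.
\]
By Pinsker's inequality, $\E^k[n_k]\le\E^0[n_k]+T\sqrt{\KL_k/2}$. Average over $k$, using $\sum_kn_k\le T$ and the concavity of the square root. We obtain $R\ge\Delta T(1-\frac1N-\frac14)\ge\Delta T/4$.
\end{proof}

\begin{theorem}\label{thm:fulllower}
Under full feedback, every globally budget balanced algorithm has regret $\Omega(\sqrt T)$.
\end{theorem}
\begin{proof}
Take $N=2$ and $\theta=1/(2\sqrt T)$. The densities of $\mu_0$ and $\mu_k$ differ by $\theta f$ on a set of area $1/2$, and agree elsewhere. The $\chi^2$ bound gives $\kappa_k\le\theta^2f$, so $\KL_k\le f/4\le1/8$. By Lemma~\ref{lem:test}, $R\ge\Delta T/4=f\sqrt T/128$.
\end{proof}

\section{Partial Feedback}

The learner now updates its weights only in exploration rounds, using the markup that it collected.

\subsection{\texorpdfstring{$\tilde O(T^{3/4})$}{O(T to the 3/4)} Upper Bound with One-Bit Feedback}\label{sec:onebit}

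\begin{theorem}\label{thm:onebit}
Under one-bit feedback, some globally budget balanced algorithm has regret at most $25(T\ln T)^{3/4}$.
\end{theorem}
\begin{proof}
Let $x=(T\ln T)^{1/4}$ and $K=\lceil x\rceil$, so that $2\le K\le\min\{2x,T\}$. Run \textsc{Markup} with $\gamma=\eps=L/K$ and
\[
g_t(i)=Y_t\cdot\ind{\text{round $t$ explores and }i_t=i}.
\]
By Lemma~\ref{lem:probe},
\[
\E[g_t(i)\mid\cF_{t-1}]=\frac\gamma K\cdot\frac{v_t(i)}{2L}=\frac{v_t(i)}{2K^2}.
\]
Proposition~\ref{prop:main} with $M=2K^2$ therefore bounds the regret by
\[
2K^3+\Big(\frac72L+2\Big)\frac TK+2L\ \le\ 2K^3+\frac{17}2\cdot\frac{T\ln T}K\ \le\ 16x^3+\frac{17}2x^3\ \le\ 25x^3 .
\]
The first inequality uses $L\le\ln T$, $2\le3\ln T$ and $K\le T$.
\end{proof}

\subsection{\texorpdfstring{$\Omega(T^{3/4})$}{Omega(T to the 3/4)} Lower Bound with Two-Bit Feedback}

We return to the instances of Section~\ref{sec:instances}. With two bits, $\mu_k$ can be told apart from $\mu_0$ only by prices in $I_k\times J$, and such prices are costly under $\mu_0$.

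\begin{theorem}\label{thm:twobit}
Under two-bit feedback, every globally budget balanced algorithm has regret $\Omega(T^{3/4})$.
\end{theorem}
\begin{proof}
Take $\theta=1/2$ and $N=\lceil T^{1/4}\rceil$. The feedback to $(p,q)$ says which of the four quadrants with corner $(p,q)$ contains $(s,b)$. The probabilities of each quadrant under $\mu_0$ and $\mu_k$ differ by $\pm\theta fH_{I_k}(p)H_J(q)$. So $\kappa_k(p,q)=0$ outside $I_k\times J$.

For $(p,q)\in I_k\times J$, these differences are at most $f/(8N)$ in absolute value. The unit square centered at $(p,q)$ lies in $P$, so each quadrant has $\mu_k$-probability at least $f/8$. The $\chi^2$ bound gives
\[
\kappa_k(p,q)\le4\cdot\frac{(f/(8N))^2}{f/8}=\frac f{2N^2}.
\]
The rectangles $I_k\times J$ are disjoint, and $q>8$ on all of them. By the chain rule and the first claim of Lemma~\ref{lem:test},
\[
\frac1N\sum_{k=1}^N\KL_k\ \le\ \frac f{2N^3}\,\E^0\big[\#\{t:q_t>8\}\big]\ \le\ \frac R{8N^3}.
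\]
Thus either $R>N^3\ge T^{3/4}$, or the second claim of Lemma~\ref{lem:test} applies. In the latter case $R\ge\Delta T/4=fT/(64N)\ge fT^{3/4}/128$.
\end{proof}

\section{Final Remarks and Open Problems}

The upper bounds rest on the fact that one observable quantity, the markup collected by a probe, both measures the value of a cell and pays for subsidizing it. The lower bounds use the budget constraint only in expectation, and their instances are i.i.d.\ with bounded density.

The upper and lower bounds above differ by a factor of order $\sqrt{\log T}$ under full feedback, and of order $\log^{3/4}T$ under partial feedback. We do not know whether either factor is necessary.

\end{document}
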